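\documentclass[pra,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\def\la{\langle}
\def\ra{\rangle}
\def\D{\mathcal{D}}
\def\R{\mathcal{R}}
\DeclareMathOperator{\sech}{sech}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip}

\begin{document}
\title{Shortcuts to adiabaticity of minimal depth in a time-dependent box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard shortcut to adiabaticity in an expanding box uses a parabolic potential whose depth grows as $\tau^{-2}$ when the duration $\tau$ is reduced. It is shown that a chirped Bragg lattice of depth $O(\hbar\sqrt N/\tau)$ carries the $N$ lowest levels into those of the final box with any prescribed accuracy. No local potential improves on this by more than a constant factor, however the wall moves outside the initial box. Both bounds are uniform in $N$ for processes that are short on the time scale of the highest level. The construction reduces the expansion to a two-level problem, and its optimality follows from a nonperturbative sum rule for momentum transfer. As examples we treat the Tonks-Girardeau gas, for which the minimal depth is found up to a factor $\ln N$, and gases with bounded interactions.
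\end{abstract}

\maketitle

A swing can be raised by one hard shove or by many light pushes given in rhythm. Shortcuts to adiabaticity (STA) for trapped atoms \cite{chen10,review} have mostly relied on the shove: a strong, smooth potential accelerates the cloud, and another brings it to rest. These potentials deepen rapidly as the process is shortened, and in an optical trap depth costs laser power.

The box is a basic example. Del Campo and Boshier \cite{dCB} showed that a parabola added to a box of width $\xi(t)$ makes every level expand self-similarly, in any time $\tau$. The same potential arises in local counterdiabatic driving \cite{dC13,DJdC}, and fast-forward methods reach traps without scaling symmetry \cite{MN10,PJ17}. Stefanatos \cite{Stef} found the fastest box protocol when the stiffness of the parabola is bounded. Whatever the trajectory, however, the parabola needs a depth of order $m[\xi(\tau)-\xi(0)]^2/\tau^2$. Dilations and more general maps can also be approximated in arbitrarily short times by controls of unbounded amplitude \cite{BP}. To our knowledge, the least depth over all local potentials has not been determined.

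There are reasons to think that the law $\tau^{-2}$ cannot be improved. The atoms must cross the box in a time $\tau$, which takes a kinetic energy of that order, and a corresponding bound is known for harmonic traps \cite{CM10}. The Mandelstam-Tamm relation \cite{MT} asks only for an energy $\hbar/\tau$, but transport over large distances has been found to be much slower than that relation allows \cite{Lam}. Nor does it say how the cost depends on the number $N$ of levels to be driven.

We show that the least depth is in fact of order $\hbar\sqrt N/\tau$. The kinetic energy need not be stored in the potential, because a shallow resonant lattice can supply it.

We first state the two bounds. We then derive the self-similar dynamics produced by a chirped lattice and use it to design the shortcut. Next we prove a sum rule for arbitrary time-dependent potentials, and deduce from it that the shortcut is optimal. Many-body examples come last.

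\head{The depth of a shortcut}

We set $\hbar=m=\xi(0)=1$. A \emph{protocol} consists of a real bounded potential $U(x,t)$ and a continuous, piecewise smooth trajectory with $\xi(\tau)=\gamma>1$ and $\xi(t)\ge1$. The last condition keeps the wall, which is itself an infinite potential, from sweeping through the initial cloud. The evolution is
\beq
i\partial_t\psi=-\tfrac12\partial_x^2\psi+U\psi,\qquad \psi(0,t)=\psi(\xi(t),t)=0,
\eeq
with unitary propagator $W(t_2,t_1)$ and $W=W(\tau,0)$. The \emph{depth} is $U_0=\sup_{x,t}|U|$. The initial levels are $\phi_n=\sqrt2\sin n\pi x$ on $[0,1]$, extended by zero. The final levels are $\D\phi_n$, where $\D f(x)=\gamma^{-1/2}f(x/\gamma)$. A protocol is an \emph{$(N,\epsilon)$-shortcut} if, for every $n\le N$, $W\phi_n$ lies within $\epsilon$ in norm of $\D\phi_n$, up to a phase.

In Ref.~\cite{dCB}, $U=-\ddot\xi x^2/2\xi$ and $\dot\xi$ vanishes at both ends. This potential varies by $|\xi\ddot\xi|/2$ across the box. Since $\int\xi\ddot\xi\,dt=-\int\dot\xi^2dt\le-(\gamma-1)^2/\tau$, every such protocol has
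\beq
U_0\ge\frac{(\gamma-1)^2}{4\tau^2},
\label{parabola}
\eeq
even after subtracting an arbitrary function of time from $U$. We shall prove the following two statements.

\smallskip
\noindent\emph{Result 1 (sufficient depth).} Let $1<\gamma\le2$ and $0<\epsilon<1$, and put
\beq
L=\ln(240/\epsilon),\qquad \Lambda=2\pi N+9(N/\epsilon)^{2/3}.
\label{LLambda}
\eeq
There is a $c>0$, depending only on $\gamma$ and $\epsilon$, such that for every $N$ and every $\tau\le c/N^2$ an explicit protocol achieves $\|W\phi_n-\D\phi_n\|\le\epsilon$ for all $n\le N$, with
\beq
U_0\le\frac{35L}{\tau}\Big(\sqrt{\Lambda\ln\gamma}+L\Big).
\label{upper}
\eeq

\noindent\emph{Result 2 (necessary depth).} For every $\theta>0$ there is a $c>0$, depending only on $\theta$, with the following property. If a protocol has $\tau\le c/N$ and moves a fraction $\theta$ of the atoms out of the initial box,
\beq
\frac1N\sum_{n=1}^N\int_1^\gamma|W\phi_n|^2dx\ge\theta,
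\label{fraction}
\eeq
then $U_0\ge c\sqrt N/\tau$.
\smallskip

An expansion with $\gamma>2$ is obtained from $\lceil\log_2\gamma\rceil$ rescaled copies of the protocol of Result 1, which share the time $\tau$ and the error $\epsilon$ equally. The product $U_0\tau$ is invariant under rescaling, so the depth grows only as a power of $\ln\gamma$. Conversely, let $u=1-1/\gamma$ and
\beq
\theta_\gamma=\inf_n\int_1^\gamma|\D\phi_n|^2dx=\inf_n\Big[u-\frac{\sin2\pi nu}{2\pi n}\Big]>0 .
\eeq
For $\gamma\ge2$ one has $\theta_\gamma\ge1/2$. An $(N,\epsilon)$-shortcut with $\epsilon<\sqrt{\theta_\gamma}$ satisfies Eq.~(\ref{fraction}) with $\theta=(\sqrt{\theta_\gamma}-\epsilon)^2$. Restoring units, with $\xi_0=\xi(0)$, the least depth of an $(N,\epsilon)$-shortcut therefore obeys
\beq
\boxed{\;c\,\frac{\hbar\sqrt N}{\tau}\le U_{\min}\le C\,\frac{\hbar\sqrt N}{\tau}
\qquad\text{for all $N$ and all }\tau\le c\,\frac{m\xi_0^2}{\hbar N^2},\;}
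\label{main}
\eeq
where $c,C>0$ depend only on $\gamma$ and $\epsilon$. Compressions follow by time reversal.

Both proofs use Duhamel's inequality. Suppose that $\Psi(t)$ is continuous in $L^2$ and that its support stays a positive distance from the walls. If its residual $\R=(i\partial_t+\frac12\partial_x^2-U)\Psi$, taken as a distribution, belongs to $L^1_tL^2_x$, then
\beq
\|\Psi(t_2)-W(t_2,t_1)\Psi(t_1)\|\le\int_{t_1}^{t_2}\|\R(t)\|\,dt .
\label{duhamel}
\eeq
For $\Psi$ smooth in $x$ this follows from unitarity. The general case follows by mollifying in $x$, because $U$ is bounded.

\head{Bragg resonance and self-similar dynamics}

Let $1<\gamma\le2$ and define
\beq
\ell=\ln\gamma,\qquad t_0=\frac{\tau}{2(\gamma^2-1)},\qquad T=t+t_0,\qquad s=\ln\frac{T}{t_0},\qquad S=\frac{x^2}{2T}.
\eeq
The first half of the process, $0\le t\le\tau/2$, corresponds to $0\le s\le2\ell$. During it the wall recedes uniformly, $\xi=e^s$, and we apply the lattice
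\beq
U(x,t)=\frac1T\big[r(s)e^{iS}+\bar r(s)e^{-iS}\big],
\label{lattice}
\eeq
where the complex amplitude $r$ will be chosen below. During the second half $U=0$, and the wall returns uniformly from $\gamma^2$ to $\gamma$.

The phase $S$ is that of a freely expanding cloud. The lattice is therefore resonant, at every point, with the transition between rest and the velocity $x/T$. It is a time-dependent relative of the zone plates used to focus condensates \cite{Judd}. Let $A=-i(x\partial_x+\frac12)$ be the generator of dilations on $L^2(0,\infty)$, so that $\D=e^{-i\ell A}$. Differentiation gives, for an integer $j$,
\beq
(i\partial_t+\tfrac12\partial_x^2)(g\,e^{ijS})=e^{ijS}\Big[\mathcal L_jg-\frac{j(j-1)x^2}{2T^2}\,g\Big],\qquad
\mathcal L_j=i\partial_t-\frac jTA+\tfrac12\partial_x^2 .
\label{orders}
\eeq
Only the orders $j=0$ and $j=1$ are resonant. We define their envelopes by
\beq
i\partial_sa=\bar r\,b,\qquad i\partial_sb=Ab+ra,\qquad (a,b)|_{s=0}=(f,0),
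\label{envelopes}
\eeq
where $f$ is smooth, $\|f\|\le1$, and $f$ is supported in $[x_0,1-x_0]$ for some $x_0>0$. The component $a$ is at rest, while $b$ expands self-similarly. This evolution is unitary and commutes with $A$. Each term of its Dyson series superposes dilations of $f$ by factors between $1$ and $e^s$. Hence $a$ and $b$ are supported in $[x_0,(1-x_0)e^s]$, away from both walls.

To control the other diffraction orders, put
\beq
\Psi=a+b\,e^{iS}+c_-e^{-iS}+c_+e^{2iS},\qquad c_-=-\frac{T\bar r\,a}{x^2},\qquad c_+=-\frac{Tr\,b}{x^2}.
\eeq
By Eqs.~(\ref{orders}) and (\ref{envelopes}), the residual is exactly
\beq
\R=\tfrac12\big(\partial_x^2a+e^{iS}\partial_x^2b\big)+e^{-iS}\mathcal L_{-1}c_-+e^{2iS}\mathcal L_2c_+-U\big(c_-e^{-iS}+c_+e^{2iS}\big).
\eeq
Suppose that $r$ is smooth on $[0,\ell]$ and on $[\ell,2\ell]$, and that for some $K\ge1$
\beq
|r|\le K,\qquad |r'|\le K^2,\qquad \|Af\|\le K,\qquad\|A^2f\|\le K^2 .
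\label{K}
\eeq
The last two bounds then hold for $a$ and $b$ at all times. Use $x^2\partial_x^2=(iA-\frac12)(iA-\frac32)$ and $x\ge x_0$. With constants depending only on $x_0$, we find:
\begin{itemize}
\item $\partial_x^2a$ and $\partial_x^2b$ have norm $O(K^2)$;
\item $c_\pm$ has norm $O(TK)$;
\item $Ac_\pm$ and $\partial_sc_\pm$ have norm $O(TK^2)$, and $\partial_x^2c_\pm$ has norm $O(TK^3)$.
\end{itemize}
Thus $\|\R\|=O(K^2+TK^3)$. We apply Eq.~(\ref{duhamel}) on each of the two intervals and add the norms of $c_\pm$ at their end points. For $\tau K^2\le1$ this gives
\beq
\big\|W(\tau/2,0)f-(a+b\,e^{iS})|_{s=2\ell}\big\|\le C(x_0,\gamma)\,\tau K^2 .
\label{twoband}
\eeq

\head{Shortcuts to adiabaticity: designing the two-level dynamics}

On the spectral value $\lambda$ of $A$, Eq.~(\ref{envelopes}) describes a two-level system with detuning $\lambda$. In terms of $\tilde b=e^{i\lambda s}b$ and $\rho=re^{i\lambda s}$ it reads
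\beq
i\partial_sa=\bar\rho\,\tilde b,\qquad i\partial_s\tilde b=\rho\,a .
\label{twolevel}
\eeq
We want it to multiply $a$ by $e^{-i\lambda\ell}$ over a wide band of detunings. For this we borrow two known ideas. One is adiabatic passage on a Bragg transition \cite{MB03,KCK12}. The other, from magnetic resonance, is that the unwanted phases of two identical inversion pulses cancel \cite{CNM}.

Choose $r(s+\ell)=-r(s)$ for $0\le s<\ell$. The first pulse has an $SU(2)$ propagator, whose first column we call $(\alpha,\beta)$. The propagator of the second pulse is its conjugate by ${\rm diag}(1,-e^{i\lambda\ell})$. The state $(1,0)$ therefore ends with $a=\alpha^2+e^{-i\lambda\ell}|\beta|^2$, and by unitarity
\beq
|a-e^{-i\lambda\ell}|^2+|b|^2=2|\alpha|^2-2\,{\rm Re}\,(e^{i\lambda\ell}\alpha^2)\le4|\alpha|^2 .
\eeq
The spectral theorem gives $\|a-\D f\|+\|b\|\le3\|\alpha(A)f\|$ at $s=2\ell$. In the second half of the process we apply Eq.~(\ref{duhamel}) to the static function $\D f$, whose residual is $O(K^2)$. Together with Eq.~(\ref{twoband}), this yields
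\beq
\|Wf-\D f\|\le3\|\alpha(A)f\|+C(x_0,\gamma)\,\tau K^2 .
\label{error}
\eeq

It remains to invert the two-level system with a weak pulse. Given $L\ge4$ and $\Lambda\ge1$, set
\beq
\nu=\frac{2L}{\ell},\qquad B=2(\Lambda+\nu L),\qquad Q^2=\tfrac12B\nu L,
\eeq
so that $2Q\le B$. With $z=s-\ell/2$, the first pulse is
\beq
r=Q\sech(\nu z)\,\exp\Big[i\frac B\nu\ln\cosh\nu z\Big],\qquad |z|\le\ell/2 .
\label{pulse}
\eeq
If it is extended to all real $z$, Eq.~(\ref{twolevel}) becomes the Demkov-Kunike model \cite{DK,HC85}, whose exact survival probability is
\beq
|\alpha_\infty|^2=\frac{\cosh(\pi\lambda/\nu)+\cosh\big(\pi\sqrt{B^2-4Q^2}/\nu\big)}{\cosh(\pi\lambda/\nu)+\cosh(\pi B/\nu)} .
\eeq
For $|\lambda|\le B/2$ this is at most $2e^{-\pi B/2\nu}+2e^{-2\pi Q^2/B\nu}\le4e^{-\pi L}$. In particular $|\alpha_\infty|\le2e^{-L}$.

The discarded tails are far from resonance. For $z\ge\ell/2$ the phase of $\rho$ has derivative $\lambda+B\tanh\nu z$, which is increasing and at least $B/4$. An integration by parts then bounds $R(z)=\int_z^\infty\rho\,dz'$ by $(8Q/B)\sech\nu z$. We integrate by parts once more in $\tilde b=-i\int\rho a$ and use $|\partial_sa|\le|\rho|$. The transition amplitude in this tail is found to be at most
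\beq
|R(\ell/2)|+\int_{\ell/2}^\infty|R\rho|\,dz\le4\sech L+4L(1-\tanh L)\le9e^{-L}.
\eeq
The other tail obeys the same bound. Removing a tail changes the modulus of the survival amplitude by at most its transition amplitude, so
\beq
|\alpha(\lambda)|\le20e^{-L}\qquad\text{for }|\lambda|\le\Lambda .
\label{alpha}
\eeq
The depth of the lattice is at most $2Q/t_0=4(\gamma^2-1)Q/\tau$. Since $\gamma^2-1\le3\ell/\ln2$ and $Q\le L\sqrt{2\Lambda/\ell}+2L^2/\ell$, it satisfies Eq.~(\ref{upper}). The square root appears because a chirped pulse inverts a band whose width is proportional to the square of its amplitude.

Finally we find the band occupied by the box levels. The operator $A$ is diagonalized by the Mellin transform, $\check f(\lambda)=(2\pi)^{-1/2}\int_0^\infty x^{-1/2-i\lambda}f\,dx$. Repeated integration by parts gives
\beq
\int_0^1x^{\eta-1}e^{i\kappa x}dx=e^{i\kappa}\sum_{j\ge0}\frac{(-i\kappa)^j}{\eta(\eta+1)\cdots(\eta+j)},\qquad \eta=\tfrac12-i\lambda .
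\eeq
For $\kappa=\pm n\pi$ the prefactors agree, and only odd $j$ contribute to the sine. Each factor in the denominator has modulus at least $|\lambda|$. Hence $|\check\phi_n|\le4\sqrt\pi\,n/3\lambda^2$ for $|\lambda|\ge2\pi n$. For the value of $\Lambda$ in Eq.~(\ref{LLambda}) and all $n\le N$,
\beq
\int_{|\lambda|>\Lambda}|\check\phi_n|^2d\lambda\le\frac{\pi^2N^2}{2\Lambda^3}\le\Big(\frac{\epsilon}{12}\Big)^2 .
\eeq
With $20e^{-L}=\epsilon/12$ and $|\alpha|\le1$, we obtain $\|\alpha(A)\phi_n\|\le\epsilon/6$.

Take a smooth cutoff $\chi$, compactly supported in $(0,1)$, such that $f=\chi\phi_n$ is within $\epsilon/20$ of $\phi_n$. One cutoff serves for all $n$, because $|\phi_n|\le\sqrt2$. Equation (\ref{K}) then holds with $K=C(\gamma,\epsilon)N$, and Eq.~(\ref{error}) gives
\beq
\|W\phi_n-\D\phi_n\|\le\frac{5\epsilon}{20}+\frac{3\epsilon}{6}+C(\gamma,\epsilon)\,\tau N^2 .
\eeq
This is at most $\epsilon$ for $\tau\le c/N^2$, which proves Result 1.

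\head{Beyond the Born approximation: a sum rule for momentum transfer}

To first order in a potential, the total momentum that it transfers to a set of orthonormal waves is controlled by $\iint U^2dx\,dt$. We need such a bound when $U_0\tau\sim\sqrt N$, far outside perturbation theory. The method is that of the Zakharov-Faddeev trace formulas \cite{ZF}, which also give the nonlinear Parseval relation for two-level pulses \cite{RS95}. The splitting at a momentum $k$ used below comes from the scattering theory of the time-dependent Schr\"odinger equation \cite{Manakov,Zhou}. We require a version for large, operator-valued potentials, and give a direct proof.

Consider a particle on the whole line, with internal states in a separable Hilbert space $\mathcal K$. Let its Hamiltonian be $p^2/2+V(x,t)$, where $V(x,t)$ is self-adjoint on $\mathcal K$ and uniformly bounded. Let $\mathcal W$ be the propagator from $0$ to $\tau$, $\Pi_k$ the projector on $p<k$, and $\|\cdot\|_2$ the Hilbert-Schmidt norm. The sum rule is
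\beq
\int_{-\infty}^\infty dk\,\max\big\{\|\Pi_k^\perp\mathcal W\,\Pi_k\|_2^2,\ \|\Pi_k\mathcal W\,\Pi_k^\perp\|_2^2\big\}\le\frac12\,\mathcal E,\qquad
\mathcal E=\int_0^\tau\!\!\int\|V(x,t)\|_2^2\,dx\,dt .
\label{sumrule}
\eeq

We first reduce it to finite dimension. Keep $M$ internal basis states, together with the functions of momentum that are constant on the cells $[k+(j-1)h,k+jh)$, $-J<j\le J$, and vanish elsewhere. Compress $V$ to this space, and replace $p$ by $k+\pi_j$ with $\pi_j=(j-\frac12)h$. The Hamiltonian becomes
\beq
\tfrac12(k+\pi_j)^2\delta_{jj'}+v_{j-j'}(t),\qquad
v_d=\frac1{\sqrt{2\pi}}\int\hat V(\kappa,t)\,\big(1-|\kappa/h-d|\big)_+\,d\kappa .
\label{finite}
\eeq
Here $\hat V$ is the unitary Fourier transform in $x$, compressed to $M\times M$ matrices. The $v_d$ do not depend on $k$, and $v_{-d}=v_d^\dagger$. The tent functions in Eq.~(\ref{finite}) have integral $h$ and sum to one, so the Cauchy-Schwarz inequality gives
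\beq
\sum_{d\ge1}\|v_d\|_2^2\le\frac h{4\pi}\int\|V\|_2^2\,dx .
\label{vd}
\eeq
Now let $h\to0$, $Jh\to\infty$ and $M\to\infty$ at fixed $k$. The compressed potentials and the free propagators converge strongly. By the Dyson series, the full propagators converge strongly to $\mathcal W$. The Hilbert-Schmidt norm is lower semicontinuous under strong convergence. By Fatou's lemma it therefore suffices to prove Eq.~(\ref{sumrule}) for the model (\ref{finite}).

In this model, fill all states with $j\le0$ by free fermions, and call the resulting Slater determinant $\Omega$. Up to a multiple of the identity, the many-fermion Hamiltonian is $kP+Y(t)$. Here $P$ and $Y$ are the second quantizations of $\pi_j$ and of $\pi_j^2/2+v$, each with its expectation in $\Omega$ subtracted. Thus $P\Omega=0$, and $P\ge h$ on the orthogonal complement of $\Omega$. Let $\Omega_k(t)$ be the evolution of $\Omega$, and put $\Delta(k)=\la\Omega,\Omega_k(\tau)\ra$. This function is entire in $k$. It satisfies $|\Delta|\le1$ for ${\rm Im}\,k\le0$, because $P\ge0$.

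For real $k$, $|\Delta|$ is the modulus of the determinant of the filled block of the one-body propagator. If $X$ is either off-diagonal block of that unitary matrix, then
\beq
-\ln|\Delta(k)|^2=-\ln\det(1-X^\dagger X)\ge\|X\|_2^2 .
\label{logdet}
\eeq

For $k=-iy$ with $y\to+\infty$, the component of $\Omega_k$ orthogonal to $\Omega$ is damped at a rate of at least $yh$. It is therefore $O(1/y)$, and so is $\Omega_k(t)-\Omega$. Inserting this into the integral equation for $\Omega_k$ gives
\beq
\Delta(-iy)=1-\int_0^\tau\!dt\int_0^t\!dt'\,\big\la Y(t)\Omega,\,e^{-yP(t-t')}\,Y(t')\Omega\big\ra+O(y^{-2}).
\eeq
Apply Young's convolution inequality in each eigenspace of $P$. The double integral is at most $I/y$ in modulus, where
\beq
I=\int_0^\tau\la Y\Omega,P^{-1}Y\Omega\ra\,dt=\int_0^\tau\sum_{j>0\ge j'}\frac{\|v_{j-j'}\|_2^2}{(j-j')h}\,dt\le\frac{\mathcal E}{4\pi}.
\eeq
The last step uses Eq.~(\ref{vd}) and the fact that at most $d$ of the pairs $(j,j')$ have $j-j'=d$.

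The logarithm of the modulus of a bounded analytic function lies below the Poisson integral of its boundary values. Therefore
\beq
\frac1\pi\int\frac{y^2}{k^2+y^2}\big(-\ln|\Delta(k)|\big)\,dk\le-y\ln|\Delta(-iy)|\le I+O(1/y).
\eeq
Monotone convergence gives $-\int\ln|\Delta|^2dk\le2\pi I\le\mathcal E/2$. With Eq.~(\ref{logdet}), this proves Eq.~(\ref{sumrule}).

We shall use the following consequence. Let $\Psi_1,\dots,\Psi_N$ be orthonormal solutions, and put $\mathcal P(t)=\sum_n\|\,|p|^{1/2}\Psi_n(t)\|^2$. For $k>0$,
\beq
\sum_n\|\Pi_k^\perp\Psi_n(\tau)\|^2\le2\|\Pi_k^\perp\mathcal W\,\Pi_k\|_2^2+2\sum_n\|\Pi_k^\perp\Psi_n(0)\|^2 .
\eeq
For $k<0$ we use the same inequality with $\Pi_k$ and $\Pi_k^\perp$ exchanged. Integration over $k$ yields
\beq
\mathcal P(\tau)\le2\mathcal P(0)+\mathcal E .
\label{momentum}
\eeq

\head{The minimal depth in a box}

Equation (\ref{momentum}) suggests Result 2: to give $N$ atoms a momentum $1/\tau$ each, one needs $U_0^2\tau\gtrsim N/\tau$. This is not yet a proof, because the sum rule holds on the line. In a box, a fast wave can return from the walls many times and be amplified at each pass. We deal with this by building, for an arbitrary protocol, approximate solutions that never leave the initial box. The internal states will serve to absorb the fast waves. Throughout, $N\tau\le1$.

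Take $\mathcal K=L^2(\mathbb R,w\,d\mu)$ with $w=1/\pi(1+\mu^2)$. The unit vectors $e_x(\mu)=e^{i\mu x}$ have overlaps $e^{-|x-x'|}$. Define
\beq
V(x,t)=U(x,t)\,|e_x\ra\la e_x|\quad\text{for }0\le x\le1,\qquad V=0\quad\text{otherwise}.
\eeq
Then $\mathcal E\le\tau U_0^2$. Let $\zeta(\mu)$ equal $2$ for $|\mu|<1$ and $0$ elsewhere, so that $\int\zeta w=1$ and $\int\zeta^2w=2$. Let $\Psi_n$ evolve on the line from $e^{i\mu x}\zeta(\mu)\phi_n(x)$. These solutions are orthogonal and have squared norm $2$. Their total $\mathcal P(0)$ is at most $2\sum_n(\pi n+1)\le9N^2$. Equation (\ref{momentum}), rescaled by this norm, gives $\mathcal P(\tau)\le18N^2+2\tau U_0^2$.

Put $f_n(x,t)=\la e_x,\Psi_n(x,t)\ra$, so that $f_n(0)=\phi_n$ and $\|f_n(t)\|\le\sqrt2$. Let $F_n=Uf_n$ on $[0,1]\times[0,\tau]$, and $F_n=0$ elsewhere. In momentum space,
\beq
\hat\Psi_n(p,\mu,t)=e^{-ip^2t/2}\Big[\zeta(\mu)\hat\phi_n(p-\mu)-i\int_0^te^{ip^2t'/2}\hat F_n(p-\mu,t')\,dt'\Big].
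\label{solution}
\eeq
Write $\tilde F_n(\kappa,\omega)=\int e^{i\omega t}\hat F_n(\kappa,t)\,dt$, and define
\beq
\sigma=\sqrt{2\omega}\quad({\rm Im}\,\sigma\ge0),\qquad d=\min_\pm|\sigma+i\pm\kappa|\ge1 .
\eeq
At $t=\tau$, the integral in Eq.~(\ref{solution}) equals $\tilde F_n(p-\mu,p^2/2)$. Its squared norm with the weight $|p|$, summed over $n$, is at most $2\mathcal P(\tau)+2\mathcal P(0)$. Change variables to $\kappa=p-\mu$ and $\omega=p^2/2$. The Jacobian absorbs $|p|$, and the weights $w$ from the two signs of $p$ add up to at least $1/\pi d^2$. Hence
\beq
\sum_{n=1}^N I_n\le C\,(N^2+\tau U_0^2),\qquad I_n=\int_0^\infty\! d\omega\int d\kappa\,\frac{|\tilde F_n(\kappa,\omega)|^2}{d^2},
\label{In}
\eeq
with an absolute constant $C$.

Let $\chi$ be a smooth cutoff, compactly supported in $(0,1)$, with $\|(1-\chi)\phi_n\|\le\sqrt\theta/2$ for all $n$. Since $\xi(t)\ge1$, the function $\chi f_n$ is admissible in Eq.~(\ref{duhamel}). Its residual is
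\beq
\R_n=\chi\big[(i\partial_t+\tfrac12\partial_x^2)f_n-F_n\big]+\chi'\partial_xf_n+\tfrac12\chi''f_n .
\label{Rn}
\eeq
We have $\hat f_n(\kappa,t)=\int\hat\Psi_n(\kappa+\mu,\mu,t)\,w\,d\mu$. The two terms of Eq.~(\ref{solution}) thus split $f_n$ into $f_n^0+g_n$. The first part is
\beq
\hat f_n^0=\hat\phi_n(\kappa)\int e^{-i(\kappa+\mu)^2t/2}\,\zeta w\,d\mu .
\eeq
Because $|\mu|<1$ in this integral, $f_n^0$, $\partial_xf_n^0$ and $(i\partial_t+\frac12\partial_x^2)f_n^0$ all have norm $O(n)$.

For ${\rm Im}\,\omega>0$, the second part satisfies $\tilde g_n=G\tilde F_n$, where
\beq
G=\int\frac{w\,d\mu}{\omega-(\kappa+\mu)^2/2}=\frac1\sigma\Big[\frac1{\sigma+i-\kappa}+\frac1{\sigma+i+\kappa}\Big].
\eeq
We used partial fractions and $\int w\,d\mu/(z\pm\mu)=1/(z+i)$ for ${\rm Im}\,z>0$. The remaining contributions to Eq.~(\ref{Rn}) are obtained by multiplying $\tilde F_n$ by $G$ and by
\beq
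\kappa G=\frac{\sigma+i}{\sigma}\Big[\frac1{\sigma+i-\kappa}-\frac1{\sigma+i+\kappa}\Big],\qquad
\Big(\omega-\frac{\kappa^2}2\Big)G-1=\frac i\sigma-\Big(i\sigma-\frac12\Big)G .
\eeq
All three multipliers are bounded by $2/d+2/|\sigma|$. The singularity at $\omega=0$ is integrable, so we may let $\omega$ become real. For $\omega<0$ we have $d\ge|\sigma|$. Each multiplier is therefore the sum of a part supported in $\omega>0$ and bounded by $2/d$, and a part bounded by $4/|\sigma|$. We estimate their contributions to $\int_0^\tau\|\R_n\|\,dt$.
\begin{itemize}
\item The first part contributes $O(\sqrt{\tau I_n})$, by the Plancherel and Cauchy-Schwarz inequalities.
\item For $|\omega|>1/\tau$ the second part is $O(\sqrt\tau)$. The space-time $L^2$ norm of $F_n$ is $O(U_0\sqrt\tau)$, so the contribution is $O(\tau^{3/2}U_0)$.
\item For $|\omega|\le1/\tau$ we use $\|\tilde F_n(\cdot,\omega)\|\le\sqrt2\,\tau U_0$ and $\int_{|\omega|\le1/\tau}d\omega/|\sigma|=O(\tau^{-1/2})$. The inverse transform then has norm $O(\sqrt\tau\,U_0)$ at each time, and the contribution is again $O(\tau^{3/2}U_0)$.
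\end{itemize}
Collecting terms, with a constant that depends only on $\theta$,
\beq
\int_0^\tau\|\R_n\|\,dt\le C_\theta\big(n\tau+\sqrt{\tau I_n}+\tau^{3/2}U_0\big).
\eeq

The function $\chi f_n(\tau)$ vanishes for $x>1$. By Eq.~(\ref{duhamel}), the norm of $W\phi_n$ on $x>1$ is thus at most $\sqrt\theta/2+\int\|\R_n\|\,dt$. We take the root mean square over $n$, and use Eqs.~(\ref{fraction}) and (\ref{In}) together with $N\tau\le1$:
\beq
\sqrt\theta\le\frac{\sqrt\theta}2+C'_\theta\Big(\sqrt{N\tau}+\frac{\tau U_0}{\sqrt N}\Big).
\eeq
If $N\tau$ is below a constant depending only on $\theta$, then $\tau U_0/\sqrt N$ must exceed another such constant. This proves Result 2.

\head{Examples}

Consider first the ground state of $N$ hard-core bosons, the Tonks-Girardeau gas. By the Bose-Fermi mapping \cite{Girardeau,GW00}, its density is $\sum_n|W\phi_n|^2$, and its fidelity with the final ground state is
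\beq
\mathcal F=\big|\det\la\D\phi_j,W\phi_n\ra\big|^2=\det(1-X^\dagger X)\ge1-\|X\|_2^2 .
\eeq
Here $X$ is the part of $W$ that takes the $N$ lowest levels outside the span of the $N$ lowest final levels. An $(N,\epsilon)$-shortcut has $\|X\|_2^2\le N\epsilon^2$.

To obtain $\mathcal F\ge1-\delta$ we take $\epsilon=\sqrt{\delta/N}$, for which Eq.~(\ref{LLambda}) gives $\Lambda=(2\pi+9\delta^{-1/3})N$. Conversely, the fraction of atoms in $x>1$ is an observable with values in $[0,1]$. Thus $\mathcal F\ge1-\delta$ implies Eq.~(\ref{fraction}) with $\theta=\theta_\gamma-\sqrt\delta$. For fixed $\gamma$ and $\delta<\theta_\gamma^2$, each $N\ge2$ and all sufficiently short $\tau$, the least depth for many-body fidelity $1-\delta$ obeys
\beq
c\,\frac{\hbar\sqrt N}{\tau}\le U_{\min}\le C\,\frac{\hbar\sqrt N\ln N}{\tau},
\eeq
with $c$ and $C$ independent of $N$.

Next consider any number of atoms with a bounded interaction, in any pure or mixed state with $\la p_i^2\ra\le\bar p^2$ for each atom. This covers condensates and thermal clouds. Fix the pulse parameters $L$ and $\Lambda$, with $\gamma\le2$. For $f$ vanishing at the walls, $\|Af\|^2=\|xf'\|^2-\|f\|^2/4\le\|f'\|^2$. Equations (\ref{error}) and (\ref{alpha}), extended by density, then give
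\beq
\limsup_{\tau\to0}\|Wf-\D f\|\le60e^{-L}\|f\|+\frac{3\|f'\|}{\Lambda}.
\eeq
Purify the state and apply this bound to its Schmidt decomposition with respect to one atom. Replacing $W$ by $\D$ for that atom changes the state by at most $\epsilon'=60e^{-L}+3\bar p/\Lambda$ in the limit. The interaction changes the state by at most $\tau$ times its norm, which tends to zero. Replacing $k$ factors one at a time, we conclude that as $\tau\to0$ every $k$-body density matrix ends within trace distance $k\epsilon'$ of its dilated initial value.

The scaling of correlations found in Ref.~\cite{dCB} is therefore retained, and the interaction need not be tuned during the process. As in that work, a dilated eigenstate is stationary for the correspondingly rescaled interaction. At fixed accuracy the depth is of order $\sqrt{\bar p}/\tau$. It is set by the kinetic energy per atom and not by the number of atoms, although the time below which the estimate applies depends on that number. Rectangular boxes in two or three dimensions are treated with one lattice along each axis, and the expansion factors may differ.

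\head{Discussion}

We have determined, up to constant factors, the least depth of a fast shortcut to adiabaticity in a box. It is $\hbar\sqrt N/\tau$, in place of the $m\xi_0^2/\tau^2$ of the parabolic protocols. Equivalently, a large available depth $U_0$ permits a duration of order $\hbar\sqrt N/U_0$, in place of $\xi_0\sqrt{m/U_0}$. For a single level the Mandelstam-Tamm scaling is attained. The lattice can also be made purely repulsive, by adding a uniform offset that at most doubles its depth.

The gain has a price. The parabola is exact for all levels, whereas the lattice drives $N$ levels to a chosen accuracy. Some restriction of this kind is unavoidable: Result 2 with $N\sim1/\tau$ shows that a shortcut valid for all levels needs $U_0\gtrsim\tau^{-3/2}$. The lattice must resolve lengths of order $\hbar\tau/m\xi_0$ and frequencies of order $m\xi_0^2/\hbar\tau^2$, and the wall temporarily overshoots its final position. The atoms still acquire a kinetic energy of order $\tau^{-2}$. Our constants have not been optimized, and the results concern the scaling at short times.

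We have not closed the logarithmic gap for the many-body fidelity of the Tonks-Girardeau gas. In the range $N^{-2}\ll\tau\ll N^{-1}$ we have proved only the lower bound. If that bound is attained throughout this range, a Fermi sea could be expanded faster than its fastest atom crosses the box, by a potential much shallower than the Fermi energy.

\end{document}
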